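\documentclass{amsart}
\usepackage{amssymb,latexsym}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title[Polygon dissections and a shelling by slopes]
{Polygon dissections and a shelling by slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tzanaki proved that the complexes $\Delta^m_W$ of $m$-divisible polygon dissections, for $W=A_{n-1}$ and $B_n$, are shellable, and in fact vertex decomposable. We derive both properties, for both types at once, from one short lemma on the slopes of the diagonals of a regular polygon. The shelling is explicit: order the diagonals by slope and the facets reverse lexicographically. We also obtain the $f$-vectors and $h$-vectors by recording the sizes of the cells of a dissection.
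\end{abstract}

\maketitle

\section{Introduction and results}
\label{intro}

Fix positive integers $m$ and $n$. A diagonal of a convex polygon is \emph{admissible} if each of the two polygons into which it cuts has a number of vertices congruent to $2$ modulo $m$. The sets of pairwise noncrossing admissible diagonals of an $(mn+2)$-gon, known as its \emph{$m$-divisible dissections}, form a simplicial complex $\Delta^m_{A_{n-1}}$. Przytycki and Sikora counted its faces.

\begin{theorem}[\cite{PS}]
\label{countA}
For $0\le i\le n-1$, the complex $\Delta^m_{A_{n-1}}$ has
\[ \frac1n\binom{mn+i+1}{i}\binom{n}{i+1} \]
faces with $i$ vertices.
\end{theorem}

For the type $B$ analogue, take a regular $(2mn+2)$-gon and write $\bar u$ for the image of a diagonal $u$ under the half-turn about the center. The vertices of $\Delta^m_{B_n}$ are the \emph{$B$-diagonals} $\{u,\bar u\}$ with $u$ admissible, where $u=\bar u$ if $u$ is a diameter. A set of $B$-diagonals is a face if no two of the diagonals involved cross. Both complexes were studied by Tzanaki \cite{Tz}, who attributes the definitions to Reiner and Athanasiadis. For $m=1$ they are cluster complexes \cite{FZ}, and in general they belong to the family of Fomin and Reading \cite{FR}. The following four statements are from \cite{Tz}. The type $B$ formulas for $m=1$ go back to Simion \cite{Si}.

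\begin{theorem}
\label{countB}
For $0\le i\le n$, the complex $\Delta^m_{B_n}$ has
\[ \binom{mn+i}{i}\binom ni \]
faces with $i$ vertices.
\end{theorem}

\begin{corollary}
\label{hvector}
The $h$-vectors of the two complexes are given by
\[ h_i(\Delta^m_{A_{n-1}})=\frac1{i+1}\binom{n-1}{i}\binom{mn}{i},
\qquad h_i(\Delta^m_{B_n})=\binom ni\binom{mn}{i}. \]
\end{corollary}

These are the generalized Narayana numbers $N^m_W(i)$ of \cite[Section 5]{At}. Our main concern is the next theorem, which combines Theorem 1.4 of \cite{Tz} with the stronger Propositions 4.1 and 4.2 of that paper.

\begin{theorem}
\label{main}
For $W=A_{n-1}$ or $B_n$ and every $m\ge1$, the complex $\Delta^m_W$ is shellable and vertex decomposable.
\end{theorem}

\begin{corollary}
\label{topology}
Let $r$ be the rank of $W=A_{n-1}$ or $B_n$. Then $\Delta^m_W$ is Cohen--Macaulay and is homotopy equivalent to a wedge of $N^m_W(r)$ spheres of dimension $r-1$. Moreover, $(N^m_W(0),\dots,N^m_W(r))$ is an $M$-sequence.
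\end{corollary}

We prove all of these statements from the definitions, quoting only the standard consequences of shellability needed for Corollary \ref{topology}. Theorem \ref{main} comes from the following observation (Lemma \ref{key}). \emph{Among the diagonals on which two facets differ, take one of largest slope and rotate it one step clockwise in its facet. Then its slope decreases.} The half-turn preserves slopes, so the same few lines prove this in both types. The argument does not use the enumeration of Section \ref{enumeration}.

\medskip
Several proofs of Theorem \ref{main} are known. The one in \cite{Tz} runs a double induction over an auxiliary family of subcomplexes, first in type $A$ and then again, with two cases for the links, in type $B$. Athanasiadis and Tzanaki \cite{AT} treat all finite root systems, using a description of the faces by reflection length and the shelling for $m=1$ from \cite{ABMW}. Stump, Thomas and Williams \cite{STW} reach that generality through subword complexes for positive Artin monoids, and obtain lexicographic shellings. In type $A$, Armstrong, Rhoades and Williams \cite{ARW} give a lexicographic shelling after encoding the facets by rational Dyck paths. These three papers cover complexes which we do not consider. For polygon dissections, the proof below needs no auxiliary complexes, no encoding of the facets and no Coxeter theory.

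Comparing the two diagonals of a flip by slope is an established idea; see Pocchiola and Vegter \cite{PV}, Reading \cite{Re}, and Pilaud and Santos \cite{PiS}. In \cite{PiS} the slope of $ab$ is the integer $a+b$, which we reduce modulo the number of vertices. The closest earlier shellings are the lexicographic ones of \cite{ABMW,STW}, and the exchange criterion of Lemma \ref{criterion} is known. Our contribution is Lemma \ref{key}, which we have not found in the literature. The code in Section \ref{enumeration} is a cyclic form of the \L ukasiewicz code of a plane tree (see \cite{Ra}), and we invert it by cutting off boundary cells, as is done in \cite{PS,Tz}.

\section{Preliminaries}
\label{pre}

Throughout, $P$ is a regular $M$-gon with vertices labeled anticlockwise by $\ZZ/M\ZZ$, where $M=mn+2$ in type $A$ and $M=2mn+2$ in type $B$. We represent labels by integers. A face of $\Delta^m_W$ is identified with the set of all diagonals it involves, and the regions into which these cut $P$ are its \emph{cells}.

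\medskip
\noindent
{\bf Cells and facets.}
Define the \emph{size} of a polygon with $p$ vertices to be $(p-2)/m$. Size is additive when a polygon is cut along a diagonal. Hence all diagonals of a dissection of $P$ are admissible if and only if all its cells have integer size. A cell of integer size $k\ge2$ can be cut into cells of sizes $1$ and $k-1$. So the facets of $\Delta^m_{A_{n-1}}$ are the dissections into $(m+2)$-gons, and each has $n-1$ diagonals.

In type $B$ every diameter is admissible. A face without a diameter has a centrally symmetric cell around the center, to which a diameter can be added. The faces containing a given diameter correspond to the $m$-divisible dissections of one half of $P$, so
\begin{equation}
\label{link}
\text{the link of a diameter in $\Delta^m_{B_n}$ is isomorphic to $\Delta^m_{A_{n-1}}$.}
\end{equation}
Thus the facets of $\Delta^m_{B_n}$ are the centrally symmetric dissections into $(m+2)$-gons. Each has $n$ $B$-diagonals, exactly one of which is a diameter.

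\medskip
\noindent
{\bf $f$-vectors and $h$-vectors.}
Let $\Delta$ be a simplicial complex which is \emph{pure}, meaning that all facets have the same number $r$ of vertices. If $f_{i-1}$ counts the faces with $i$ vertices, then the \emph{$h$-vector} $(h_0,\dots,h_r)$ is the unique solution of
\begin{equation}
\label{fh}
f_{i-1}=\sum_{k=0}^i\binom{r-k}{i-k}h_k\qquad(0\le i\le r).
\end{equation}

\medskip
\noindent
{\bf Shellability and vertex decomposability.}
We abbreviate $F\setminus\{x\}$ to $F-x$ and $F\cup\{x\}$ to $F+x$, and write $\sd$ for symmetric difference. A \emph{shelling} of a pure complex $\Delta$ is a total order $\prec$ on its facets such that, whenever $G\prec F$, there are a facet $H\prec F$ and a vertex $x\in F$ with $F\cap G\subseteq F\cap H=F-x$. A shellable complex is Cohen--Macaulay, is homotopy equivalent to a wedge of $h_r$ spheres of dimension $r-1$, and has an $M$-sequence as its $h$-vector; see \cite[Section 11]{Bj} and \cite[Sections II.3 and III.2]{St}.

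The \emph{deletion} of a vertex $x$ consists of the faces avoiding $x$, and its \emph{link} consists of the sets $F-x$ with $x\in F\in\Delta$. A complex is \emph{vertex decomposable} \cite{PB} if it is pure and either equals $\{\emptyset\}$ or has a vertex whose deletion and link are vertex decomposable.

If the vertices are totally ordered, the \emph{reverse lexicographic order} on facets puts $G\prec F$ when $\max(F\sd G)\in F$. Condition (E) below says that the complements of the facets generate a weakly polymatroidal ideal in the sense of Kokubo and Hibi \cite{KH}. The lemma is known (see \cite[Section 6]{GSW} and \cite[Theorem 3.1]{LW}), but we include its proof.

\begin{lemma}
\label{criterion}
Let $\Delta$ be a pure complex with totally ordered vertices, and assume:
\begin{itemize}
\item[(E)] if $F\ne G$ are facets and $x=\max(F\sd G)$ lies in $F$, then $F-x+x'$ is a facet for some vertex $x'<x$.
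\end{itemize}
Then the reverse lexicographic order is a shelling, and $\Delta$ is vertex decomposable.
\end{lemma}

\begin{proof}
If $G\prec F$, the facet $H=F-x+x'$ given by (E) satisfies $H\prec F$ and $F\cap G\subseteq F-x=F\cap H$. This proves the first claim.

For the second, use induction on the number of vertices and let $z$ be the largest one. An exchange in (E) between two facets which both contain $z$, or both avoid $z$, does not involve $z$. Hence the link of $z$ satisfies (E), and so does the family of facets avoiding $z$. If this family is empty, the deletion of $z$ equals its link. If it has a member $G$, then (E) shows that $F-z$ lies in a facet avoiding $z$ for every facet $F\ni z$, so the family is the set of facets of the deletion. In either case the link and the deletion are pure and satisfy (E), and induction applies.
\end{proof}

\section{Enumerative results}
\label{enumeration}

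We work in type $B$ and put $N=mn+1$, so that $M=2N$. Let $F$ be a face. Direct each of its diagonals from $a$ to $b$, where $a<b\le a+N$, and call $b-a$ its length. The center then lies on the left, except for a diameter, which is used in both directions. The \emph{weight} of a directed diagonal is the size of the cell on its right. Let $L_a$ be the list of weights of the diagonals leaving $a$, from the longest diagonal to the shortest. Then $L_{a+N}=L_a$, and we call $(L_0,\dots,L_{N-1})$ the \emph{code} of $F$.

The code has one entry for each $B$-diagonal of $F$. Every cell lies on the right of exactly one directed diagonal, unless it has the center in its interior. Since $P$ has size $2n$, the entries of the code add up to at most $n$, with equality exactly when $F$ contains a diameter.

\begin{theorem}
\label{code}
Every $N$-tuple of lists of positive integers whose entries add up to at most $n$ is the code of exactly one face of $\Delta^m_{B_n}$.
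\end{theorem}

\begin{proof}
We use induction on $n$, allowing $n=0$, where $P$ is a segment and the only face is empty. A tuple of empty lists is the code of the empty face only. Given any other tuple, read it cyclically. The distances from each nonempty list to the next add up to $N>mn$. So there is a nonempty list $L_a$, with last entry $k$ say, such that $L_{a+1},\dots,L_{a+mk}$ are empty.

In a face with this code, consider the cell on the right of the shortest diagonal leaving $a$. Let its vertices be $a=p_0<p_1<\dots<p_{mk+1}$. Each side $p_jp_{j+1}$ is either an edge of $P$ or a shorter diagonal leaving $p_j$. No shorter diagonal leaves any of $a,\dots,a+mk$, so we find successively that $p_j=a+j$ for all $j$.

Cutting off this cell and its image under the half-turn is a bijection from the faces having this cell to the faces of $\Delta^m_{B_{n-k}}$. The remaining diagonals keep their directions, their weights and their order at each vertex. Thus the code changes only by losing the last entry of $L_a$ and the $mk$ empty lists after it. By induction, the resulting tuple is the code of exactly one face.
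\end{proof}

\begin{example}
Let $m=2$, $n=4$, $L_0=(1)$ and $L_1=(2,1)$, with the other seven lists empty. The proof cuts off the cells $\{1,2,3,4\}$, $\{1,4,5,6,7,8\}$ and $\{0,1,8,9\}$ of the $18$-gon, in this order. The face consists of the diagonals $1\to4$, $1\to8$, $0\to9$ and their images.
\end{example}

\begin{proof}[Proof of Theorems \ref{countA} and \ref{countB}]
A code with $i$ entries is a sequence of $i$ positive integers with sum at most $n$, cut into $N$ consecutive, possibly empty, lists. The partial sums of the sequence form an arbitrary $i$-subset of $\{1,\dots,n\}$, and the cuts can be made in $\binom{N-1+i}{i}=\binom{mn+i}{i}$ ways. This proves Theorem \ref{countB}.

The face has a diameter exactly when the subset contains $n$. There are $N$ diameters, no two in a common face. By (\ref{link}), the number of faces of $\Delta^m_{A_{n-1}}$ with $i$ vertices is therefore
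\[ \frac1N\binom{mn+i+1}{i+1}\binom{n-1}{i}
=\frac1{i+1}\binom{mn+i+1}{i}\binom{n-1}{i}, \]
which equals the number in Theorem \ref{countA}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hvector}]
Substitute the stated values into the right-hand side of (\ref{fh}) and use $\binom rk\binom{r-k}{i-k}=\binom ri\binom ik$. In types $A$ and $B$ respectively we get
\[ \frac1{i+1}\binom{n-1}{i}\sum_k\binom{i+1}{i-k}\binom{mn}{k}
\qquad\text{and}\qquad
\binom ni\sum_k\binom{i}{i-k}\binom{mn}{k}. \]
By Vandermonde's identity these are the face numbers just found.
\end{proof}

\section{Shellability}
\label{shelling}

Now let $W$ be of either type. The \emph{slope} $s(ab)\in\{0,\dots,M-1\}$ of a chord $ab$ of $P$ is the residue of $a+b$ modulo $M$. Two chords have the same slope exactly when they are parallel. In type $B$ we have $s(\bar u)=s(u)$, so every vertex of $\Delta^m_W$ has a well-defined slope.

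Let $u$ be a diagonal of a facet $F$. The two cells along $u$ form a $(2m+2)$-gon $Q$, in which $u$ joins opposite vertices. Moving both ends of $u$ one step clockwise around $Q$ gives a diagonal $u'$, the \emph{rotation} of $u$ in $F$, which again cuts $Q$ into two $(m+2)$-gons.

Replacing $u$ by $u'$, and in type $B$ also $\bar u$ by $\overline{u'}$, produces another facet. This is clear in type $A$. In type $B$, if $u$ is a diameter then $Q$ is centrally symmetric and $u'$ is a diameter too. Otherwise $Q$ and its image lie on opposite sides of the diameter of $F$, so the two replacements do not interfere.

\begin{lemma}
\label{key}
Let $F$ and $G$ be facets and let $u$ be a diagonal in $F$ but not in $G$. If $F$ and $G$ have the same diagonals of slope greater than $s(u)$, then the rotation $u'$ of $u$ in $F$ satisfies $s(u')<s(u)$.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
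\draw[gray] (0,0) circle (1.7);
\coordinate (a) at (170:1.7);
\coordinate (cp) at (205:1.7);
\coordinate (c) at (250:1.7);
\coordinate (b) at (320:1.7);
\coordinate (dp) at (20:1.7);
\coordinate (d) at (70:1.7);
\draw[very thick] (cp) -- (c);
\draw[very thick] (dp) -- (d);
\draw[very thick] (c) -- (d) node[pos=0.75,left] {$u$};
\draw[dashed] (cp) -- (dp) node[pos=0.78,below] {$u'$};
\draw (a) -- (b) node[pos=0.75,below] {$v$};
\foreach \p in {a,cp,c,b,dp,d} {\fill (\p) circle (1.5pt);}
\node at (170:2) {$a$};
\node at (205:2) {$c'$};
\node at (250:2) {$c$};
\node at (320:2) {$b$};
\node at (20:2) {$d'$};
\node at (70:2) {$d$};
\end{tikzpicture}
\caption{A diagonal $v$ crossing $u$ but neither $c'c$ nor $d'd$.}
\label{picture}
\end{figure}

\begin{proof}
Write $u=cd$ with integers $c<d<c+M$. Replacing $(c,d)$ by $(d,c+M)$ or $(d-M,c)$ changes the sum by $\pm M$, so we may assume that $c+d=s(u)$. Then $u'=c'd'$, where $c'c$ and $d'd$ are sides of $Q$ and
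\[ c'<c<d'<d<c'+M. \]
If $c'+d'\ge0$, then $s(u')=c'+d'<s(u)$, as required.

Suppose instead that $c'+d'<0$. Then a chord $pq$ with
\begin{equation}
\label{window}
c+d<p+q\le c'+d'+M
\end{equation}
has slope $p+q>s(u)$, so it belongs to $F$ if and only if it belongs to $G$. The sides $d'd$ and $c'c$ satisfy (\ref{window}), with $(p,q)=(d',d)$ and $(c,c'+M)$. Hence each of them is an edge of $P$ or a diagonal of $G$.

Since $G$ is a maximal face and $u\notin G$, some $v\in G$ crosses $u$. Write $v=ab$ with $a<c<b<d<a+M$. As $v$ crosses neither $c'c$ nor $d'd$, we have $a\le c'$ and $b\le d'$; see Figure \ref{picture}. But then $v$ satisfies (\ref{window}) with $(p,q)=(b,a+M)$. So $v\in F$, which is impossible because $v$ crosses $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Order the vertices of $\Delta^m_W$ by increasing slope, breaking ties arbitrarily. Let $F\neq G$ be facets with $x=\max(F\sd G)\in F$. They have the same diagonals of slope greater than that of $x$. By Lemma \ref{key}, rotating $x$ gives a facet $F-x+x'$ with $x'<x$. This is condition (E), and Lemma \ref{criterion} applies.
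\end{proof}

Corollary \ref{topology} now follows from Corollary \ref{hvector} and the properties of shellable complexes recalled in Section \ref{pre}.

\begin{example}
For $m=2$ and $W=A_2$ the polygon is an octagon. Its admissible diagonals may be ordered as $36<27<03<47<14<05<25<16$, with slopes $1,1,3,3,5,5,7,7$. The resulting shelling is
\begin{gather*}
\{36,27\},\ \{36,03\},\ \{27,47\},\ \{03,47\}^*,\ \{47,14\},\ \{03,05\},\\
\{14,05\}^*,\ \{27,25\},\ \{05,25\}^*,\ \{36,16\},\ \{14,16\}^*,\ \{25,16\}^*.
\end{gather*}
The starred facets are those which close a cycle, and there are $N^2_{A_2}(2)=5$ of them.
\end{example}

\begin{thebibliography}{99}

\bibitem{ARW} D. Armstrong, B. Rhoades and N. Williams, \emph{Rational associahedra and noncrossing partitions}, Electron. J. Combin. {\bf 20} (2013), no.~3, Paper 54.

\bibitem{At} C.A. Athanasiadis, \emph{On a refinement of the generalized Catalan numbers for Weyl groups}, Trans. Amer. Math. Soc. {\bf 357} (2005), 179--196.

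\bibitem{ABMW} C.A. Athanasiadis, T. Brady, J. McCammond and C. Watt, \emph{$h$-vectors of generalized associahedra and noncrossing partitions}, Int. Math. Res. Not. (2006); arXiv:math/0602293.

\bibitem{AT} C.A. Athanasiadis and E. Tzanaki, \emph{Shellability and higher Cohen--Macaulay connectivity of generalized cluster complexes}, Israel J. Math. {\bf 167} (2008), 177--191.

\bibitem{Bj} A. Bj\"orner, \emph{Topological methods}, in: Handbook of Combinatorics, Elsevier, Amsterdam, 1995, 1819--1872.

\bibitem{FR} S. Fomin and N. Reading, \emph{Generalized cluster complexes and Coxeter combinatorics}, Int. Math. Res. Not. (2005), no.~44, 2709--2757.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{$Y$-systems and generalized associahedra}, Ann. of Math. {\bf 158} (2003), 977--1018.

\bibitem{GSW} J. Guo, Y.-H. Shen and T. Wu, \emph{Strong shellability of simplicial complexes}, arXiv:1604.05412.

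\bibitem{KH} M. Kokubo and T. Hibi, \emph{Weakly polymatroidal ideals}, Algebra Colloq. {\bf 13} (2006), 711--720.

\bibitem{LW} D. Lu and Z. Wang, \emph{On powers of the cover ideals of graphs}, arXiv:2211.15796.

\bibitem{PiS} V. Pilaud and F. Santos, \emph{Multitriangulations as complexes of star polygons}, Discrete Comput. Geom. {\bf 41} (2009), 284--317.

\bibitem{PV} M. Pocchiola and G. Vegter, \emph{Topologically sweeping visibility complexes via pseudotriangulations}, Discrete Comput. Geom. {\bf 16} (1996), 419--453.

\bibitem{PB} J.S. Provan and L.J. Billera, \emph{Decompositions of simplicial complexes related to diameters of convex polyhedra}, Math. Oper. Res. {\bf 5} (1980), 576--594.

\bibitem{PS} J.H. Przytycki and A.S. Sikora, \emph{Polygon dissections and Euler, Fuss, Kirkman, and Cayley numbers}, J. Combin. Theory Ser. A {\bf 92} (2000), 68--76.

\bibitem{Ra} G.N. Raney, \emph{Functional composition patterns and power series reversion}, Trans. Amer. Math. Soc. {\bf 94} (1960), 441--451.

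\bibitem{Re} N. Reading, \emph{Cambrian lattices}, Adv. Math. {\bf 205} (2006), 313--353.

\bibitem{Si} R. Simion, \emph{A type-B associahedron}, Adv. in Appl. Math. {\bf 30} (2003), 2--25.

\bibitem{St} R.P. Stanley, \emph{Combinatorics and Commutative Algebra}, second edition, Birkh\"auser, Boston, 1996.

\bibitem{STW} C. Stump, H. Thomas and N. Williams, \emph{Cataland: Why the Fu\ss?}, arXiv:1503.00710.

\bibitem{Tz} E. Tzanaki, \emph{Polygon dissections and some generalizations of cluster complexes}, J. Combin. Theory Ser. A {\bf 113} (2006), 1189--1198; arXiv:math/0501100.

\end{thebibliography}

\end{document}
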